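\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\injdim}{injdim}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nic}{\mathcal B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Hopf algebras of finite GK-dimension with a Gauss decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an affine Hopf algebra of finite Gelfand-Kirillov dimension over an algebraically closed field of characteristic zero. Suppose that the comultiplication embeds $H$ in the tensor product of two pointed Hopf quotients with abelian groups of group-like elements. We show that $H$ is noetherian and Artin-Schelter Gorenstein, and that its Gelfand-Kirillov dimension is an integer, equal to its injective dimension. The algebra $H$ need not be pointed, cosemisimple or a domain.
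\end{abstract}

\maketitle

\section{Introduction}

Much is known about Hopf algebras of small Gelfand-Kirillov dimension (GK-dimension); see the survey \cite{BZ2}. Goodearl and Zhang \cite{GZ2} classified the noetherian Hopf domains of GK-dimension two with $\Ext^1_H(k,k)\neq0$. With a view to higher dimensions, Zhuang \cite{Z1} proved that a pointed Hopf domain of finite GK-dimension at least two has a Hopf subalgebra of GK-dimension two. Any theory in higher dimensions has to face three questions about an affine Hopf algebra $H$ of finite GK-dimension.
\begin{enumerate}
\item[(a)] Is $\GK H$ an integer? (\cite{Z2}, \cite[Question F]{BGi})
\item[(b)] Is $H$ noetherian? (\cite[Question G]{BGi})
\item[(c)] If so, is $H$ Artin-Schelter Gorenstein? (The Brown-Goodearl conjecture, \cite{BGo}, \cite[Conjecture 0.2]{BZ2}.)
\end{enumerate}
The answers are positive for group algebras, for connected Hopf algebras \cite{Z2}, and for the quantized coordinate rings $\mathcal O_q(G)$ of semisimple groups at transcendental $q$ \cite{GZ1}. Question (c) has a positive answer for affine noetherian PI Hopf algebras \cite{WZ}. The pointed case is discussed in \cite{A, AHV}.

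Outside the pointed case, Hopf subalgebras may be too scarce to help. For instance, it is observed in \cite{Z1} that $\mathcal O(SL_2)$ has none of GK-dimension two. This algebra does have two pointed Hopf \emph{quotients} of GK-dimension two, given by opposite Borel subgroups, and together they detect all its elements. We take this property as a hypothesis. A \textbf{Gauss decomposition} of a Hopf algebra $H$ is a pair of Hopf surjections $\pi_i:H\to H_i$ $(i=1,2)$ onto pointed Hopf algebras with abelian groups of group-like elements, such that
$$\varphi=(\pi_1\otimes\pi_2)\Delta:H\longrightarrow H_1\otimes H_2$$
is injective. Our main result answers all three questions for such algebras.

\begin{theorem}[Theorem \ref{main}]\label{intro1}
Let $H$ be an affine Hopf algebra of finite GK-dimension $d$ over an algebraically closed field of characteristic $0$. If $H$ has a Gauss decomposition, then
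\begin{enumerate}
\item[\textup{(1)}] $d$ is an integer, and the growth function of $H$ is equivalent to $n^d$;
\item[\textup{(2)}] $H$ is noetherian;
\item[\textup{(3)}] $H$ is Auslander-Gorenstein, Cohen-Macaulay and Artin-Schelter Gorenstein, of injective dimension $d$.
\end{enumerate}
\end{theorem}

A pointed Hopf algebra with abelian group has a trivial Gauss decomposition, with $H_2=k$. The purpose of the theorem is to reach the non-pointed algebras, where the coradical need not be a subalgebra and the lifting method is unavailable. It applies to the algebras of matrix coefficients of Hopf algebras with a triangular decomposition (Example \ref{coeff}). It requires no $R$-matrix, no complete reducibility and no condition on the parameters, so roots of unity, nilpotent elements and non-diagonalizable braidings are all allowed. Integrality also passes to all cocycle deformations (Corollary \ref{twist}). We do not settle (a)--(c) for arbitrary Hopf algebras; see Remark \ref{limits}.

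The proof has two parts. In Section 5 we show that inverting one element turns $H$ into a coideal subalgebra $A$ of a pointed Hopf algebra, and that nothing is lost in this localization: $A^{\op}\otimes A$ is \emph{faithfully} flat over $H$. The other part, in Sections 3 and 4, is the following theorem.

\begin{theorem}[Proposition \ref{coideal}]\label{intro2}
Let $B$ be an affine pointed Hopf algebra of finite GK-dimension with $G(B)$ abelian. Let $A$ be a right coideal subalgebra of $B$ such that $A\cap G(B)$ is a group. Then $A$ is affine, noetherian, Auslander-Gorenstein and Cohen-Macaulay, and $\GK A$ is an integer.
\end{theorem}

The model for Theorem \ref{intro2} is a result of Brown and Gilmartin on the connected case.

\begin{theorem}\cite{BGi2}
In characteristic $0$, a coideal subalgebra of a connected Hopf algebra of finite GK-dimension is an Auslander-regular, Cohen-Macaulay noetherian domain, whose GK-dimension equals its global dimension.
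\end{theorem}

Several ideas come from elsewhere. The embedding $\varphi$ is familiar for $\mathcal O_q(G)$ \cite[Chapter 9]{J}, and the twisted diagonal $H\to H^{\op}\otimes H$ is used as in \cite{BZ1}. The doubling argument in Lemma \ref{diagram} goes back to Rosset \cite{R}. The comparison of a pointed Hopf algebra with its associated graded algebra follows \cite{Z2}, and the choice of weights in Proposition \ref{pointed} is the re-filtering method of \cite{BGL}. Section 3 depends on the theorem of Angiono and Garc\'ia Iglesias \cite{AG} and on Heckenberger's classification \cite{He}.

\section{Preliminaries}

The base field $k$ is algebraically closed of characteristic $0$, and $0\in\N$. Antipodes are bijective, and noetherian means left and right noetherian. We write $G(B)$ for the group of group-like elements of $B$. For Nichols algebras $\Nic(W)$ and bosonizations $R\#kG$ we refer to \cite{HS}.

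For nondecreasing functions, write $f\preceq g$ if there is an integer $c$ with $f(n)\le cg(cn)$ for all $n\ge1$, and $f\asymp g$ if $f\preceq g\preceq f$. The letter $c$ will denote constants that may change from line to line. Let $S$ be an affine algebra with a finite-dimensional generating subspace $V\ni1$. We call $V^n$ the \textbf{ball} of radius $n$. If a right module $M$ is generated by a finite-dimensional subspace $M_0$, its \textbf{growth function} $\gamma_M(n)=\dim M_0V^n$ is well defined up to $\asymp$. Passing to a finitely generated associated graded algebra or module, for an ascending or a descending filtration, does not increase growth.

Suppose that $S$ is noetherian. The \textbf{grade} of a finitely generated module is $j(M)=\inf\{i\mid\Ext^i_S(M,S)\ne0\}$. The algebra $S$ is \textbf{Auslander-Gorenstein} if it has finite injective dimension on both sides and $j(N)\ge i$ for all submodules $N\subset\Ext^i_S(M,S)$. It is \textbf{Cohen-Macaulay} if $j(M)+\GK M=\GK S$ for all $M\neq0$. In both definitions $M$ ranges over finitely generated left and right modules. A noetherian Hopf algebra $H$ is \textbf{Artin-Schelter Gorenstein} of dimension $d$ if, on both sides, $\injdim H=d$ and $\Ext^*_H(k,H)$ is one-dimensional and concentrated in degree $d$.

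\begin{lemma}\label{descent}
Let $S\to T$ be a homomorphism of affine algebras with $T$ faithfully flat over $S$ on both sides. Suppose that $T$ is noetherian, Auslander-Gorenstein and Cohen-Macaulay. Then $S$ is noetherian and Auslander-Gorenstein. If a nonzero finitely generated $S$-module $M$ satisfies
$$\GK(M\otimes_ST)\ge\GK M+\GK T-\GK S,$$
then $j(M)+\GK M\le\GK S$, and equality in the first inequality gives equality in the second. The same holds for left modules.
\end{lemma}

\begin{proof}
The chain conditions descend by faithful flatness. For finitely generated $M$, flatness on both sides gives
$$\Ext^i_T(M\otimes_ST,T)\cong T\otimes_S\Ext^i_S(M,S).$$
Hence $\injdim S\le\injdim T$, and $j(M)=j(M\otimes_ST)$. If $N\subset\Ext^i_S(M,S)$, then $T\otimes_SN$ is a submodule of the left-hand side, so $j(N)=j(T\otimes_SN)\ge i$. Finally, $j(M)=\GK T-\GK(M\otimes_ST)$.
\end{proof}

A \textbf{right coideal subalgebra} of a Hopf algebra $B$ is a subalgebra $A$ with $\Delta(A)\subset A\otimes B$. We shall use a theorem of Masuoka.

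\begin{lemma}\cite[Theorem 1.3]{Ma}\label{masuoka}
Let $A$ be a right coideal subalgebra of a pointed Hopf algebra $B$. If $A\cap G(B)$ is a group, then $B$ is faithfully flat over $A$ on both sides.
\end{lemma}

\section{PBW generators of pre-Nichols algebras}

Fix a bicharacter $\chi$ of $\Z^\theta$, and let $\alpha_1,\dots,\alpha_\theta$ be the standard basis. In this section a braided Hopf algebra is connected and $\N^\theta$-graded, has finite-dimensional components, and has braiding $x\otimes y\mapsto\chi(\deg x,\deg y)\,y\otimes x$. Its Hilbert series is $\mathcal H_R=\sum_\beta(\dim R_\beta)X^\beta$. We call $R$ \textbf{pre-Nichols} if it is generated by nonzero elements $x_i$ of degrees $\alpha_i$, $1\le i\le\theta$.

Kharchenko's theorem \cite{Kh} attaches to a pre-Nichols algebra a totally ordered set $\mathcal L$ of Lyndon words in the $x_i$, called hard words. Each $u\in\mathcal L$ comes with an element $y_u$ of the same degree and a height $2\le h(u)\le\infty$. They have the following properties.
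\begin{enumerate}
\item[(K1)] The ordered monomials in the $y_u$, with exponents less than the heights, form a basis.
\item[(K2)] If $h(u)<\infty$, then $h(u)$ is the order of $\chi(\deg u,\deg u)$.
\item[(K3)] A hard word of length at least two is a product of two hard words.
\item[(K4)] For $u<v$, the element $y_uy_v-\chi(\deg u,\deg v)y_vy_u$ is a linear combination of basis monomials in the $y_w$ with $w>u$. So is $y_u^{h(u)}$, if $h(u)<\infty$.
\end{enumerate}

Let $W$ be an $\N^\theta$-graded space with a homogeneous basis. Its \textbf{diagram} has the basis vectors as vertices. Two distinct vertices of degrees $\beta,\beta'$ are \textbf{neighbours} if $\chi(\beta,\beta')\chi(\beta',\beta)\ne1$.

\begin{theorem}\cite{AG, He}\label{agi}
If $\dim W<\infty$ and $\GK\Nic(W)<\infty$, then $\Nic(W)$ has finitely many hard words, and every vertex has at most eight neighbours.
\end{theorem}

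The first assertion is the main theorem of \cite{AG}. The second is read off from \cite{He}: a connected diagram of rank at least ten with finite root system lies in one of the infinite series, and there no vertex has more than three neighbours. We extend the first assertion to all pre-Nichols algebras, by comparing Hilbert series.

\begin{lemma}\label{hilbert}
If $R$ is pre-Nichols, there is an $\N^\theta$-graded space $W$, with finite-dimensional components and with $\dim W_{\alpha_i}=1$, such that $\mathcal H_R=\mathcal H_{\Nic(W)}$.
\end{lemma}

\begin{proof}
For a braided Hopf algebra $E$, let $p_\beta(E)$ and $q_\beta(E)$ be the dimensions of the degree $\beta$ parts of the space $P(E)$ of primitive elements and of $E^+/(E^+)^2$. Put $E_0=R$. Let $E_{2i+1}$ be the associated graded of $E_{2i}$ for the coradical filtration, and let $E_{2i+2}$ be the associated graded of $E_{2i+1}$ for the powers of the augmentation ideal. All of these have Hilbert series $\mathcal H_R$.

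The algebra $E_{2i+1}$ is coradically graded. Its primitive elements therefore embed in $E_{2i+1}^+/(E_{2i+1}^+)^2$, and they generate a Nichols algebra. The algebra $E_{2i+2}$ is generated by primitive elements. Thus
$$p_\beta(E_{2i+1})\le q_\beta(E_{2i+1})\le p_\beta(E_{2i+2})=p_\beta(E_{2i+3})\le\dim R_\beta .$$
For each $\beta$ the first two numbers are eventually equal to a constant $w_\beta$. Take $W$ with $\dim W_\beta=w_\beta$. In any finite range of degrees, and for large $i$, the algebra $E_{2i+1}$ is generated by its primitive elements and so agrees with $\Nic(W)$.
\end{proof}

\begin{proposition}\label{pbw}
A pre-Nichols algebra $R$ of finite GK-dimension has finitely many hard words.
\end{proposition}

\begin{proof}
Call $\beta\in\Z^\theta$ \emph{transparent} if $\chi(\beta,\alpha_i)\chi(\alpha_i,\beta)=1$ for all $i$. Then $\chi(\beta,\beta)=\pm1$, and we call $\beta$ \emph{even} or \emph{odd} according to the sign. A sum of two odd degrees is even.

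Let $W$ be as in Lemma \ref{hilbert}. The Nichols algebra of any finite set of vertices has finite GK-dimension. By Theorem \ref{agi}, each of the $\theta$ vertices of degree $\alpha_i$ has at most eight neighbours. Every other vertex has transparent degree, and so is isolated. An isolated vertex of even degree $\beta$ contributes a factor $(1-X^\beta)^{-1}$ to the Hilbert series, so there are finitely many such vertices. Hence
\begin{equation}\label{product}
\mathcal H_R=\mathcal H_{\Nic(W_1)}\prod_j(1+X^{\beta_j}),
\end{equation}
where $\dim W_1<\infty$ and all $\beta_j$ are odd.

There are unique integers $a_\beta$ with $\mathcal H_R=\prod_\beta(1-X^\beta)^{-a_\beta}$. By (K1), a hard word $u$ contributes $(1-X^{h(u)\deg u})/(1-X^{\deg u})$, with numerator $1$ if the height is infinite. By (K2), the degree $\beta=h(u)\deg u$ satisfies $\chi(\beta,\beta)=1$. So whenever $\chi(\beta,\beta)\neq1$, the integer $a_\beta$ is the number of hard words of degree $\beta$. Apply the same remark to the right side of \eqref{product}, where $\Nic(W_1)$ has finitely many hard words. It shows that all but finitely many hard words of $R$ with $\chi(\deg u,\deg u)\ne1$ have odd degree. The hard words with $\chi(\deg u,\deg u)=1$ have infinite height, so they too are finite in number. Choose $N$ such that every hard word of length greater than $N$ has odd degree.

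Let $w$ be a hard word of length greater than $2N$, and write $w=uv$ as in (K3). If both factors were longer than $N$, then $\deg w$ would be even. So one factor has length at most $N$, and the other is shorter than $w$ by at most $N$. Suppose that $\mathcal L$ is infinite. Descending in this way from arbitrarily long words, we find for each $m$ distinct hard words $u_1,\dots,u_m$ of length at most $(m+2)N$. By (K1), their ordered square-free products give $2^m$ independent elements of total degree at most $m(m+2)N$. This contradicts $\GK R<\infty$.
\end{proof}

\section{Coideal subalgebras of pointed Hopf algebras}

Throughout this section, $B$ is an affine pointed Hopf algebra of finite GK-dimension, and $G=G(B)$ is abelian. Fix a finite-dimensional subcoalgebra $C\ni1$ generating $B$, with coradical filtration $\{C_i\}$. The group-like elements of $C$ generate $G$ \cite[Lemma 5.5.1]{Mo}. We write $|g|$ for word length in $G$.

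We use the following substitute for the coradical filtration of $B$:
$$F_n=\sum_{i_1+\dots+i_r\le n}kG\cdot C_{i_1}\cdot kG\cdots C_{i_r}\cdot kG .$$
This is an algebra and coalgebra filtration with $F_0=kG$. So $B'=\gr B$ is an affine pointed graded Hopf algebra of finite GK-dimension. Let $\pi:B'\to kG$ be the projection and $R=\bigoplus_jR_j$ its algebra of right coinvariants. Then
$$B'=R\#kG=\bigoplus_{j\in\N,\ g\in G}R_jg$$
is graded by $\N\times G$, and $R$ is generated by the $G$-orbits of finitely many elements. The \textbf{symbol} of an element of $F_n\setminus F_{n-1}$ is its class in $B'$.

\begin{lemma}\label{diagram}
\begin{enumerate}
\item[\textup{(1)}] The algebra $R$ is affine.
\item[\textup{(2)}] The symbols of elements of $C^n$ lie in $\bigoplus_{j\le cn,\,|g|\le cn}R_jg$. Hence $\gamma_B\asymp\gamma_{B'}$.
\item[\textup{(3)}] The action of $G$ on $B$ by conjugation is locally finite.
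\end{enumerate}
\end{lemma}

\begin{proof}
(1) We must show that the finitely generated $kG$-module $V=R^+/(R^+)^2$ is finite-dimensional. Put $E=\bigoplus_n(R^+)^n/(R^+)^{n+1}$. This braided Hopf algebra is generated by the primitive space $V$, and $E\#kG$ is affine of finite GK-dimension.

Suppose that $\dim V=\infty$. Applying elements of $G$ of increasing length to a finite set of generators, we find independent vectors $v_1,v_2,\dots\in V$, homogeneous for the coaction of $kG$, with $v_j$ in the ball of radius $cj$ in $E\#kG$. Let $g$ be the degree of $v_{j+1}$. Choose $f\in V^*$, supported in degree $g$, with $f(v_{j+1})=1$ and $f(v_i)=0$ for $i\le j$. Extend $f$ by zero to the other components of $E$. The map $\partial=(\id\otimes f)\Delta$ satisfies
$$\partial(xy)=x\,\partial(y)+\partial(x)\,(g\cdot y).$$
So it kills $K=k\langle v_1,\dots,v_j\rangle$, and $\partial(xv_{j+1})=x$ for $x\in K$. By induction, the $2^m$ products $v_{i_1}\cdots v_{i_r}$ with $i_1<\dots<i_r\le m$ are independent. They lie in a ball of radius $cm^2$, a contradiction.

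(2) Let $D\subset B$ be a subcoalgebra whose set of group-like elements is $\Omega$. Then $\gr D$ is a subcoalgebra of $B'$ with degree zero part $k\Omega$. Since $(\id\otimes\pi)\Delta(rg)=rg\otimes g$ for $r\in R$, we get
\begin{equation}\label{support}
\gr D\subset R\cdot k\Omega .
\end{equation}
Apply this to $D=C^n\subset F_{cn}$. By (1), the resulting space of symbols lies in a ball of $B'$ of radius $cn$. So $\gamma_B\preceq\gamma_{B'}\preceq\gamma_B$.

(3) Given $n$ and a finite set $\Omega\subset G$, let $D$ be the sum of all subcoalgebras of $F_n$ whose group-like elements lie in $\Omega$. It is finite-dimensional by (1) and \eqref{support}, and it is stable under conjugation because $G$ is abelian. Every element of $B$ lies in such a $D$.
\end{proof}

\begin{proposition}\label{pointed}
The algebra $B$ is noetherian, Auslander-Gorenstein and Cohen-Macaulay. Every nonzero finitely generated $B$-module has growth $\asymp n^e$ for some $e\in\N$.
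\end{proposition}

\begin{proof}
Choose $x_1,\dots,x_\theta\in R$ whose classes form a basis of $R^+/(R^+)^2$, with $x_i$ of degree $d_i$ and homogeneous of degree $g_i$ for the coaction of $kG$. As $G$ is abelian, we may arrange that
$$g\cdot x_i\in\chi_i(g)x_i+\sum_{j>i,\ d_j=d_i}kx_j+(R^+)^2\cap R_{d_i}$$
for characters $\chi_i$ of $G$. Order $\N^\theta$ first by $\sum a_id_i$, then by $-\sum a_i$, and then lexicographically. Filter $R$ by the multidegree of words in the $x_i$. This filtration is $G$-stable, and the terms of $\Delta(x_i)$ other than $x_i\otimes1$ and $1\otimes x_i$ have lower filtration degree. So the associated graded algebra $\bar R$ is pre-Nichols, for the bicharacter $\chi(\alpha_i,\alpha_j)=\chi_j(g_i)$. The group $G$ acts on each of its components by a character, and $\GK\bar R<\infty$.

By Proposition \ref{pbw}, $\bar R$ has finitely many PBW generators $y_1<\dots<y_m$, of heights $h_i$. Lift them to homogeneous elements of $R$, and then to elements $Y_i\in B$. The ordered monomials $Y^ag$, with $a_i<h_i$ and $g\in G$, form a basis of $B$. Order the exponents $a\in\N^m$ first by the multidegree of $y^a$, and then lexicographically. By (K4), for suitable nonzero scalars, the elements
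\begin{equation}\label{relations}
Y_iY_j-\lambda_{ij}Y_jY_i\ \ (i<j),\qquad Y_i^{h_i}\ \ (h_i<\infty),\qquad gY_i-\mu_i(g)Y_ig
\end{equation}
are linear combinations of basis elements $Y^bg'$ in which $b$ is smaller than the exponent of $Y_iY_j$, $Y_i^{h_i}$ and $Y_i$, respectively.

Write $G$ as a product of cyclic groups $\langle t_l\rangle$. Generate $B$ by the $Y_i$, the $t_l$, and $t_l'=t_l^{-1}$ for those $t_l$ of infinite order. We need \eqref{relations} only for $g=t_l,t_l'$, so finitely many inequalities between exponents are involved. Our order is a lexicographic product of linear forms. Hence there are positive integer weights for the $Y_i$ that make all these inequalities strict. Give $t_l$ and $t_l'$ weight one. After multiplying the weights of the $Y_i$ by a large integer, each term $Y^bg'$ above has smaller weight than the corresponding expression in \eqref{relations}.

Filter $B$ by the weight of words. By induction on the weight, each term of this filtration is spanned by the basis elements of at most that weight. So the associated graded algebra is the quotient of a quantum affine space by the monomials $Y_i^{h_i}$, $t_lt_l'$, and $t_l^{n_l}$ for $t_l$ of finite order $n_l$. These monomials involve disjoint sets of variables, so they form a regular sequence of normal elements. The quotient is noetherian, Auslander-Gorenstein and Cohen-Macaulay \cite[Theorem 5.10]{L}. These properties lift to $B$, because the filtration is finite-dimensional with connected associated graded algebra \cite[Lemma 4.4]{SZ}. Finally, a finitely generated graded module over a quantum affine space has a rational Hilbert series with poles at roots of unity. This gives the assertion on growth.
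\end{proof}

\begin{proposition}\label{coideal}
Let $A$ be a right coideal subalgebra of $B$ such that $\Gamma=A\cap G$ is a group. Then $A$ is affine, noetherian, Auslander-Gorenstein and Cohen-Macaulay, and $\gamma_A\asymp n^d$ for some $d\in\N$.
\end{proposition}

\begin{proof}
Proposition \ref{pointed} applies to both $B$ and $B'$. By Lemma \ref{diagram}, $\gamma_B\asymp\gamma_{B'}\asymp n^D$ for an integer $D$.

\emph{Step 1: generators.} Let $A'=\gr A$ for the induced filtration. It is a graded right coideal subalgebra of $B'$ with $A'_0=k\Gamma$. Being a right coideal, it is the sum of the spaces $A'_{j,g}=A'\cap R_jg$. By Lemma \ref{masuoka}, $B'$ is faithfully flat over $A'$, so $A'$ is noetherian. It is therefore generated by $\Gamma$ and finitely many $A'_{j,g}$ with $j>0$. In particular $A'$ and $A$ are affine.

These generating spaces are finite-dimensional and stable under conjugation by $\Gamma$. So any $A'_{j,g}$ is spanned by products of at most $j$ of their elements, followed by an element of $\Gamma$. Subgroups of $G$ are undistorted, and we obtain:
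\begin{enumerate}
\item[$(*)$] $A'_{j,g}$ lies in the ball of $A'$ of radius $c(j+|g|)$, and it is zero unless the coset $g\Gamma$ has an element of length at most $cj$.
\end{enumerate}
A ball of $A$ of radius $n$ lies in $A\cap C^{cn}$. Lemma \ref{diagram}(2) and $(*)$ now give $\gamma_A\preceq\gamma_{A'}$, and hence $\gamma_A\asymp\gamma_{A'}$.

\emph{Step 2: a basis.} The space $B'/A'^+B'$ is graded by $\N\times G/\Gamma$. Its component at the trivial coset is spanned by the image of $R\Gamma=\Gamma R$, hence by that of $R$. Choose homogeneous $r_l\in R$ mapping to a basis of this component. Let $\mathcal T\subset G$ consist of one shortest element from each coset of $\Gamma$. The elements $r_lg$, $g\in\mathcal T$, map to a basis of $B'/A'^+B'$. Since $B'/A'_{>0}B'$ is a $G$-graded $k\Gamma$-module, they also map to a $k\Gamma$-basis of it. By flatness and the graded Nakayama lemma, they form a basis of $B'$ as a left $A'$-module.

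Let $\beta(n)$ count the pairs $(l,g)$ with $\deg r_l\le n$ and $|g|\le n$. We claim that
\begin{equation}\label{induced}
\gamma_{N\otimes_{A'}B'}\asymp\gamma_N\cdot\beta
\end{equation}
for every finitely generated right $A'$-module $N$. The basis elements counted by $\beta(n)$ lie in a ball of radius $cn$, which gives $\succeq$. Conversely, take $x\in R_jh$ with $j,|h|\le n$, and write $x=\sum a_{l,g}r_lg$. Then $a_{l,g}\in A'_{j-\deg r_l,\,hg^{-1}}$. If $a_{l,g}\ne0$, then $\deg r_l\le n$, and $(*)$ shows first that $|g|\le cn$ and then that $a_{l,g}$ lies in a ball of $A'$ of radius $cn$. This gives $\preceq$.

Take $N=k$ in \eqref{induced}. By Proposition \ref{pointed}, $\beta\asymp n^e$ with $e\in\N$. Taking $N=A'$, we get $\gamma_A\asymp\gamma_{A'}\asymp n^d$, where $d=D-e$. The same argument works for left modules, with a basis of the form $gr_l$, and it yields the same $e=D-d$. By Lemma \ref{descent}, $A'$ is Auslander-Gorenstein and Cohen-Macaulay.

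\emph{Step 3: the algebra $A$.} By Lemmas \ref{masuoka} and \ref{descent}, $A$ is noetherian and Auslander-Gorenstein. Lift $r_l$ to $\tilde r_l\in F_{\deg r_l}\cap C^{c\deg r_l}$. The elements $\tilde r_lg$ form a left $A$-basis of $B$. So $\gamma_{N\otimes_AB}\succeq\gamma_N\cdot n^e$ for every nonzero finitely generated right $A$-module $N$, and Lemma \ref{descent} gives $j(N)+\GK N\le d$.

For the reverse inequality, give $N$ a good filtration. Then $\gr\Ext^i_A(N,A)$ is a subquotient of $\Ext^i_{A'}(\gr N,A')$, so
$$j(N)+\GK N\ \ge\ j(\gr N)+\GK\gr N\ =\ d .$$
Left modules are treated in the same way.
\end{proof}

\section{Main Theorem}

The first lemma removes the hypothesis on group-like elements in Proposition \ref{coideal}, at the price of a localization.

\begin{lemma}\label{localize}
Let $B$ be as in Section $4$, and let $K$ be an affine right coideal subalgebra of $B$. There is $s\in K\cap G$ such that the subalgebra $A$ generated by $K$ and $s^{-1}$ has the following properties.
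\begin{enumerate}
\item[\textup{(1)}] $A=\bigcup_mKs^{-m}=\bigcup_ms^{-m}K$. Thus $A$ is a left and right Ore localization of $K$.
\item[\textup{(2)}] $A$ is a right coideal subalgebra of $B$, and $A\cap G$ is a group.
\item[\textup{(3)}] $\gamma_K\asymp\gamma_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $\Gamma$ generated by $K\cap G$ is generated by finitely many elements of $K\cap G$. Let $s$ be their product. Then $\Gamma\subset A$.

(1) Let $x\in K$. By Lemma \ref{diagram}(3), $x$ lies in a finite-dimensional space stable under conjugation by $s$. On that space the inverse of this conjugation is a polynomial in the conjugation itself. Hence
$$s^{-1}xs=\sum_{i=0}^m\lambda_is^ixs^{-i}\in Ks^{-m}$$
for some $m$ and scalars $\lambda_i$. So $\bigcup_mKs^{-m}$ is a subalgebra, and it equals $A$. The other side is symmetric.

(2) Each $Ks^{-m}$ is a right coideal. If $g\in G\cap Ks^{-m}$, then $gs^m\in K\cap G$. Thus $A\cap G=\Gamma$.

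(3) Choose a finite-dimensional generating subspace $W\ni1$ of $A$ with $sWs^{-1}=W$, and choose $m$ with $Ws^m\subset K$. Then $W^ns^{mn}=(Ws^m)^n$, so $\gamma_A\preceq\gamma_K$. The opposite inequality is clear.
\end{proof}

A localization kills the torsion modules, so $K$ in Lemma \ref{localize} cannot be expected to inherit the properties of $A$. The next lemma shows that it does so when $K$ carries a Hopf algebra structure of its own. For an algebra $S$ put $S^e=S^{\op}\otimes S$.

\begin{lemma}\label{flat}
Let $H$ be an affine Hopf algebra, and let $A=H[s^{-1}]$ be a left and right Ore localization at a regular element $s$. Suppose that conjugation by $s$ is locally finite on $A$. Then the algebra map
$$\psi:H\to H^e\subset A^e,\qquad\psi(h)=S(h_1)\otimes h_2,$$
makes $A^e$ faithfully flat over $H$ on both sides. For every finitely generated right $H$-module $M$,
$$\gamma_{M\otimes_HA^e}\asymp\gamma_M\cdot\gamma_H ,$$
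and likewise for left modules.
\end{lemma}

\begin{proof}
The two maps $H\otimes H\to H^e$ given by
\begin{align*}
h\otimes a&\mapsto\psi(h)(a\otimes1)=aS(h_1)\otimes h_2,\\
h\otimes b&\mapsto\psi(h)(1\otimes b)=S(h_1)\otimes h_2b
\end{align*}
are bijective. So $H^e$ is a free left $H$-module. Moreover, for any right $H$-module $M$, the module $M^\sharp=M\otimes_HH^e$ is free both over $H^{\op}\otimes1$ and over $1\otimes H$. In each case a $k$-basis of $M$ is a basis.

The algebra $A^e$ is the Ore localization of $H^e$ at $\sigma=s\otimes s$, so it is flat over $H$. As $s$ is regular, both $s\otimes1$ and $1\otimes s$ act injectively on $M^\sharp$. Hence $M^\sharp$ embeds in its localization $M\otimes_HA^e$. This proves faithful flatness.

Let $M_0$ be a finite-dimensional generating subspace of $M$, and let $V\ni1$ be a finite-dimensional subcoalgebra generating $H$. The subspace $M_0V^n\otimes(V^n\otimes1)$ of $M^\sharp$ has dimension $\gamma_M(n)\gamma_H(n)$, and it lies in $M_0$ times a ball of $H^e$ of radius $cn$. Conversely, the identity
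$$a\otimes b=\psi(b_2)(ab_1\otimes1)$$
shows that $V^n\otimes V^n\subset\psi(V^n)(V^{2n}\otimes1)$. Thus $\gamma_{M^\sharp}\asymp\gamma_M\cdot\gamma_H$.

Now choose a finite-dimensional generating subspace $W\ni1$ of $A^e$ that is stable under conjugation by $\sigma$, and choose $m$ with $W\sigma^m\subset H^e$. Then
$$M_0W^n\sigma^{mn}=M_0(W\sigma^m)^n\subset M^\sharp .$$
So $M^\sharp$ and its localization have equivalent growth.

For left modules one uses the bijections $a\otimes h\mapsto(a\otimes1)\psi(h)$ and $b\otimes h\mapsto(1\otimes b)\psi(h)$, together with the identity $a\otimes b=(S^2(b_1)a\otimes1)\psi(b_2)$.
\end{proof}

\begin{theorem}\label{main}
Let $H$ be an affine Hopf algebra of finite GK-dimension $d$ that has a Gauss decomposition. Then
\begin{enumerate}
\item[\textup{(1)}] $d$ is an integer and $\gamma_H\asymp n^d$;
\item[\textup{(2)}] $H$ is noetherian;
\item[\textup{(3)}] $H$ is Auslander-Gorenstein, Cohen-Macaulay and Artin-Schelter Gorenstein, of injective dimension $d$.
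\end{enumerate}
\end{theorem}

\begin{proof}
Put $B=H_1^{\mathrm{cop}}\otimes H_2$. As $H_1$ and $H_2$ are quotients of $H$, this is an affine pointed Hopf algebra of finite GK-dimension, and $G(B)$ is abelian. For $h\in H$ we have
\begin{equation}\label{coaction}
\Delta_B(\varphi(h))=\varphi(h_2)\otimes\big(\pi_1(h_1)\otimes\pi_2(h_3)\big).
\end{equation}
So the injective algebra map $\varphi$ identifies $H$ with a right coideal subalgebra of $B$. Let $A=H[s^{-1}]$ be given by Lemma \ref{localize}. Part (1) follows from $\gamma_H\asymp\gamma_A$ and Proposition \ref{coideal}.

The Hopf algebra $B^e$ also satisfies the hypotheses of Section 4, and $A^e$ is a right coideal subalgebra of it whose group-like elements form a group. By Proposition \ref{coideal}, $A^e$ is noetherian, Auslander-Gorenstein and Cohen-Macaulay. Its GK-dimension is $2d$, by (1).

Lemma \ref{flat} applies, by Lemma \ref{diagram}(3). So $A^e$ is faithfully flat over $H$ on both sides, and
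$$\GK(M\otimes_HA^e)=\GK M+d=\GK M+\GK A^e-\GK H$$
for every nonzero finitely generated right module $M$. The same holds on the left. By Lemma \ref{descent}, $H$ is noetherian, Auslander-Gorenstein and Cohen-Macaulay. A noetherian Hopf algebra with the last two properties is Artin-Schelter Gorenstein \cite[Lemma 6.1]{BZ1}. Its injective dimension is then $j(k)=d$.
\end{proof}

For integrality we need neither that $H$ be affine nor that it have a Gauss decomposition itself.

\begin{corollary}\label{twist}
Let $H'$ be a Hopf $2$-cocycle deformation of a Hopf algebra $H$ that has a Gauss decomposition. Then $\GK H'$ is an integer or is infinite.
\end{corollary}

\begin{proof}
The product of two subcoalgebras is the same subspace in $H$ and in $H'$. So $\GK H'=\GK H$, and this is the supremum of $\GK K$ over the subalgebras $K\subset H$ generated by finite-dimensional subcoalgebras $C$. Assume that it is finite. Let $B$ be the subalgebra of $H_1^{\mathrm{cop}}\otimes H_2$ generated by $\pi_1(C)\otimes1$, $1\otimes\pi_2(C)$ and the inverses of their group-like elements. It is a pointed bialgebra whose group-like elements form a group, hence a Hopf algebra, and it satisfies the hypotheses of Section 4. By \eqref{coaction}, $\varphi(K)$ is a right coideal subalgebra of $B$. Lemma \ref{localize} and Proposition \ref{coideal} show that $\GK K$ is an integer.
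\end{proof}

The following construction is the main source of non-pointed examples.

\begin{example}\label{coeff}
Let $U$ be a Hopf algebra with $S^2$ inner. Suppose that $U=U^-U^+$ for two Hopf subalgebras $U^\pm=R^\pm\#kT$. Here $T$ is any abelian group, and $R^\pm$ are connected graded braided Hopf algebras with $\dim R^\pm_j$ bounded by a polynomial in $j$. Let $M$ be a finite-dimensional $U$-module annihilated by $R^\pm_j$ for all large $j$. The matrix coefficients of $M\oplus M^*$ generate an affine Hopf subalgebra $H$ of the finite dual $U^\circ$. It is pointed only if all composition factors of $M$ are one-dimensional.

Let $H_1$ and $H_2$ be the images of $H$ in $(U^-)^\circ$ and $(U^+)^\circ$. Over $U^\pm$ the composition factors of $M\oplus M^*$ are characters of $T$, so the $H_i$ are pointed with abelian groups. Since $\varphi(f)(u\otimes u')=f(uu')$, the map $\varphi$ is injective. On $(M\oplus M^*)^{\otimes n}$ the spaces $R^\pm_j$ act as zero for $j>cn$. The image of $kT$ on this module has dimension polynomial in $n$, because the matrix coefficients restricted to $T$ generate an affine commutative algebra. Hence the $H_i$, and with them $H$, have finite GK-dimension. All conclusions of Theorem \ref{main} therefore hold for $H$.

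This is the form of the usual quantized coordinate rings of semisimple groups, with one or several parameters and at arbitrary values of them. It also includes the analogous algebras for the doubles of Nichols algebras of finite GK-dimension over abelian groups, and in particular the bosonized quantum supergroups.
\end{example}

The next example shows that two of the hypotheses cannot simply be omitted.

\begin{example}
The free pointed Hopf algebra $F(t)=k\langle x^{\pm1},y\rangle$ of \cite{Z1} is affine, and its group is $\Z$. So it has a Gauss decomposition, but it is not noetherian. Thus finiteness of the GK-dimension is needed in Theorem \ref{main}(2).

The group algebra of the discrete Heisenberg group is pointed and has GK-dimension $4$, while its injective dimension is $3$. So the Cohen-Macaulay property, and the equality $\injdim H=\GK H$, fail if nonabelian groups are allowed in the definition of a Gauss decomposition.
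\end{example}

\begin{remark}\label{limits}
Theorem \ref{main} leaves (a)--(c) unanswered for Hopf algebras without a Gauss decomposition. For the cocycle deformations in Corollary \ref{twist} we obtain only the answer to (a), since the two quotients need not survive the deformation. Characteristic zero enters only in Section 3, through (K2) and Theorem \ref{agi}. A proof of Proposition \ref{pbw} in positive characteristic would extend the main theorem to that case.
\end{remark}

\begin{thebibliography}{BGi2}

\bibitem[A]{A} N. Andruskiewitsch, \emph{On infinite-dimensional Hopf algebras}, arXiv:2308.13120.

\bibitem[AHV]{AHV} N. Andruskiewitsch, I. Heckenberger and L. Vendramin, \emph{On Noetherian pointed Hopf algebras}, arXiv:2608.15856.

\bibitem[AG]{AG} I. Angiono and A. Garc\'ia Iglesias, \emph{Finite GK-dimensional Nichols algebras of diagonal type and finite root systems}, arXiv:2212.08169.

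\bibitem[BGi]{BGi} K. A. Brown and P. Gilmartin, \emph{Hopf algebras under finiteness conditions}, arXiv:1405.4105.

\bibitem[BGi2]{BGi2} K. A. Brown and P. Gilmartin, \emph{Quantum homogeneous spaces of connected Hopf algebras}, J. Algebra 454 (2016), 400--432.

\bibitem[BGo]{BGo} K. A. Brown and K. R. Goodearl, \emph{Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension}, J. Algebra 198 (1997), 240--265.

\bibitem[BZ1]{BZ1} K. A. Brown and J. J. Zhang, \emph{Dualising complexes and twisted Hochschild (co)homology for noetherian Hopf algebras}, J. Algebra 320 (2008), 1814--1850.

\bibitem[BZ2]{BZ2} K. A. Brown and J. J. Zhang, \emph{Survey on Hopf algebras of GK-dimension 1 and 2}, arXiv:2003.14251.

\bibitem[BGL]{BGL} J. L. Bueso, J. G\'omez-Torrecillas and F. J. Lobillo, \emph{Re-filtering and exactness of the Gelfand-Kirillov dimension}, Bull. Sci. Math. 125 (2001), 689--715.

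\bibitem[GZ1]{GZ1} K. R. Goodearl and J. J. Zhang, \emph{Homological properties of quantized coordinate rings of semisimple groups}, Proc. London Math. Soc. 94 (2007), 647--671.

\bibitem[GZ2]{GZ2} K. R. Goodearl and J. J. Zhang, \emph{Noetherian Hopf algebra domains of Gelfand-Kirillov dimension two}, J. Algebra 324 (2010), 3131--3168.

\bibitem[He]{He} I. Heckenberger, \emph{Classification of arithmetic root systems}, Adv. Math. 220 (2009), 59--124.

\bibitem[HS]{HS} I. Heckenberger and H.-J. Schneider, \emph{Hopf Algebras and Root Systems}, Amer. Math. Soc., 2020.

\bibitem[J]{J} A. Joseph, \emph{Quantum Groups and Their Primitive Ideals}, Springer, 1995.

\bibitem[Kh]{Kh} V. K. Kharchenko, \emph{A quantum analog of the Poincar\'e-Birkhoff-Witt theorem}, Algebra and Logic 38 (1999), 259--276.

\bibitem[L]{L} T. Levasseur, \emph{Some properties of non-commutative regular graded rings}, Glasgow Math. J. 34 (1992), 277--300.

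\bibitem[Ma]{Ma} A. Masuoka, \emph{On Hopf algebras with cocommutative coradicals}, J. Algebra 144 (1991), 451--466.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, Amer. Math. Soc., 1993.

\bibitem[R]{R} S. Rosset, \emph{A property of groups of non-exponential growth}, Proc. Amer. Math. Soc. 54 (1976), 24--26.

\bibitem[SZ]{SZ} J. T. Stafford and J. J. Zhang, \emph{Homological properties of (graded) Noetherian PI rings}, J. Algebra 168 (1994), 988--1026.

\bibitem[WZ]{WZ} Q.-S. Wu and J. J. Zhang, \emph{Noetherian PI Hopf algebras are Gorenstein}, Trans. Amer. Math. Soc. 355 (2003), 1043--1066.

\bibitem[Z1]{Z1} G. Zhuang, \emph{Existence of Hopf subalgebras of GK-dimension two}, arXiv:1008.3604.

\bibitem[Z2]{Z2} G. Zhuang, \emph{Properties of pointed and connected Hopf algebras of finite Gelfand-Kirillov dimension}, arXiv:1202.4121.

\end{thebibliography}

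\end{document}
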